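\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,thmtools,thm-restate,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NU}{\mathsf{N}}
\newcommand{\hp}{\hat p}
\newcommand{\pu}{p_{\mathrm u}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tenv}{t_{\mathrm{env}}}
\newcommand{\Denv}{\Delta_{\mathrm{env}}}
\newcommand{\rrg}{\mathcal{G}(d,n)}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
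\allowdisplaybreaks

\title{Cutoff for Random Walks on Dynamical Random Cluster Models\\ at Every Update Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A walker moves at rate $1$ along the open edges of a random $d$-regular graph, while the edges follow the Glauber dynamics of the random cluster model, with parameters $p$ and $q\ge1$, at rate $\mu$. For $p$ below the uniqueness threshold $\pu(q,d)$, Galanis, Goldberg and Mifsud proved that the joint process mixes in time $\Theta(\log n)$ when $\mu=\Omega(\log n)$, and left slower environments open. We remove the restriction on $\mu$ and find the exact asymptotics. For all $p<\pu(q,d)$, uniformly in $\mu>0$, the joint process has cutoff at time
\[
\max\Big\{\frac{\log n}{2\mu},\ \frac{\log_{d-1}n}{v}\Big\},
\]
where $v$ is the speed of a random walk on independent dynamical percolation on the $d$-regular tree. When the second term is the larger one, the cutoff profile is Gaussian. The proof also gives cutoff, with a bounded window, for the Glauber dynamics itself. Finally, for every $p\in(0,1)$ and every regular expander, we determine the order of the joint mixing time in terms of the mixing time of the environment.
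\end{abstract}

\section{Introduction}

A random walk on a graph whose edges open and close over time reaches equilibrium only after two things have been forgotten: the starting vertex and the initial set of open edges. When the edges change quickly, only the first matters. When they change slowly, the two effects compete, and the walker repeatedly meets edges whose state it has already seen. This paper quantifies both effects for a dependent environment, the random cluster dynamics on a random regular graph.

The model is due to Lelli and Stauffer~\cite{LSt}. Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices, let $p\in(0,1)$, $q\ge1$ and $\mu>0$, and put
\[
\hp=\frac{p}{p+q(1-p)}\le p .
\]
A state $(\eta_t,X_t)$ consists of a set $\eta_t\subseteq E$ of open edges (the \emph{environment}) and a vertex $X_t$ (the \emph{walker}). Each edge has a Poisson clock of rate $\mu$, whose rings carry independent uniform marks in $[0,1]$. When the clock of $e$ rings, $e$ becomes open if the mark is at most a threshold, and closed otherwise. The threshold is $p$ if $e$ lies on a cycle whose other edges are all open, and $\hp$ if not. The walker has its own clock of rate $1$. At each ring it \emph{examines} a uniformly chosen incident edge, and crosses it if it is open.

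The stationary distribution is $\pi\times\pi_V$. Here $\pi_V$ is uniform on $V$, and $\pi(\eta)\propto p^{|\eta|}(1-p)^{|E|-|\eta|}q^{k(\eta)}$, where $k(\eta)$ counts the components of $(V,\eta)$. Let $\Delta(t)$ be the total variation distance from $\pi\times\pi_V$ at time $t$, maximised over initial states, and let $\tmix(\varepsilon)=\inf\{t:\Delta(t)\le\varepsilon\}$. The environment is a Markov chain on its own. For this chain \emph{run at rate $1$}, we write $\Denv(t)$ for the worst-case distance from $\pi$, and $\tenv=\inf\{t:\Denv(t)\le1/4\}$.

Let $\rrg$ be the uniform distribution on $d$-regular graphs with $n$ vertices, and let $\pu=\pu(q,d)$ be the uniqueness threshold of the wired $d$-regular tree. Galanis, Goldberg and Mifsud~\cite{GGM} proved that $\tmix(1/4)=\Theta(\log n)$ with high probability over $G\sim\rrg$, provided that $p<\pu$ and $\mu=\Omega(\log n)$. Under this hypothesis the whole environment mixes in bounded time. They posed the case of slower environments, and of $\mu=O(1)$ in particular, as an open problem.

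Our main result covers every $\mu>0$ and locates the mixing time to second order. It is stated in terms of a simpler process. On the $d$-regular tree $\TT$ with root $o$, let the edges be initially open independently with probability $\hp$, and let each be resampled independently at rate $\mu$. Let $Y_t$ be the walker in this environment, started at $o$, and write $|Y_t|=\dist(o,Y_t)$. We call $Y$ the \emph{tree walk}. Set
\[
v=\lim_{t\to\infty}\frac{\EE|Y_t|}{t},\qquad
\varsigma^2=\lim_{t\to\infty}\frac{\Var|Y_t|}{t},\qquad
T(z)=\frac{\log_{d-1}n}{v}+z\,\frac{\varsigma}{v^{3/2}}\sqrt{\log_{d-1}n}.
\]
Both limits exist and are of order $\min\{1,\mu\}$ (Lemma~\ref{lem:tree}). Let $\Phi$ be the standard normal distribution function.

\begin{restatable}{theorem}{mainThm}\label{thm:main}
Fix $d\ge3$, $q\ge1$, $0<p<\pu(q,d)$, $\varepsilon\in(0,1)$ and $\delta>0$, and let $z=\Phi^{-1}(1-\varepsilon)$. There is a constant $C_*$ such that, with probability $1-o(1)$ over $G\sim\rrg$, for every $\mu>0$,
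\[
\max\Big\{\frac{\log n-C_*}{2\mu},\ T(z-\delta)\Big\}
\ \le\ \tmix(\varepsilon)\ \le\
\max\Big\{\frac{\log n+C_*}{2\mu},\ T(z+\delta)\Big\}.
\]
In particular, for every sequence $\mu=\mu(n)$ there is cutoff at time $\max\{(\log n)/(2\mu),\,(\log_{d-1}n)/v\}$, which is $\Theta((1+1/\mu)\log n)$.
\end{restatable}

In the regime of~\cite{GGM}, and somewhat beyond it, both terms of the expansion are explicit.

\begin{corollary}\label{cor:fast}
In the setting of Theorem~\ref{thm:main}, if $\mu/\sqrt{\log n}\to\infty$, then with probability $1-o(1)$,
\[
\tmix(\varepsilon)=\frac{d}{(d-2)\hp}\log_{d-1}n+\frac{z+o(1)}{\hp}\Big(\frac{d}{d-2}\Big)^{3/2}\sqrt{\log_{d-1}n}.
\]
\end{corollary}

The first term of the maximum can also be the larger one. For $q=1$, $p=1/d$, $\mu=6/d$ and $d\ge6$, Lemma~\ref{lem:tree}(iii) gives $v\ge1/(3d)$, so this happens as soon as $\log(d-1)>36$.

We do not prove cutoff for $p\ge\pu$. However, the order of the mixing time reduces to that of the environment without any assumption on $p$, and on any expander.

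\begin{restatable}{theorem}{generalThm}\label{thm:general}
Fix $d\ge3$, $q\ge1$, $p\in(0,1)$ and $\gamma>0$. Let $n$ be large, and let $G$ be a $d$-regular graph on $n$ vertices whose simple random walk has spectral gap at least $\gamma$. Then, uniformly in $G$ and $\mu>0$,
\[
\tmix(1/4)=\Theta\big(\log n+\tenv/\mu\big).
\]
\end{restatable}

For example, let $q>2$ and $p>q/(q+d-2)$. Li~\cite{Li} showed that on $G\sim\rrg$ the Glauber dynamics then mixes in $O(n^{1+a})$ discrete steps for every fixed $a>0$. So the joint process mixes in time $O(\log n+n^a/\mu)$.

\vskip 0.2cm
\noindent\textbf{Related Work.}
The case $q=1$, random walk on dynamical percolation, was introduced by Peres, Stauffer and Steif~\cite{PSS15}. Hermon and Sousi~\cite{HS} compared it with the static walk on general graphs. For $q=1$ and $\mu\le1$, their work already gives an upper bound of the order in Theorem~\ref{thm:general}. Olesker-Taylor and Sousi~\cite{ST} proved cutoff on slowly evolving dynamical Erd\H{o}s--R\'enyi graphs, where the environment determines the mixing time. Gu, Jiang, Peres, Shi, Wu and Yang~\cite{Gu} proved that the speed $v$ exists and is of order $\min\{1,\mu\}$. We recover this on the way to a central limit theorem that is uniform in $\mu$.

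For $q\neq1$, the closest results are those of~\cite{GGM} and, on the torus with small $p$, of~\cite{LSt}. Blanca and Gheissari~\cite{BG} proved $\tenv=\Theta(\log n)$ on random regular graphs for $p<\pu$. Lemma~\ref{lem:env} below sharpens this to $\frac12\log n+O(1)$. Cutoff for the random cluster dynamics on the torus, for small $p$, is due to Ganguly and Seo~\cite{GS}. For the static walk on random regular graphs, cutoff with a Gaussian profile is due to Lubetzky and Sly~\cite{LS}. Techniques taken from other work are credited where they are used.

\section{Proof Overview}\label{sec:overview}

Throughout, we write
\[
\sigma=\max\{1,1/\mu\},\qquad L=\log_{d-1}n,\qquad R=\lfloor L/5\rfloor,\qquad w=\lceil\log\log n\rceil .
\]
The natural unit of time is $\sigma$. Every fixed power of $w$ is $o(\sqrt L)$, whereas $e^{-cw^2}$ is smaller than every fixed power of $1/\log n$. The positive constants $c,C$ may change from line to line. They depend only on $d,p,q$, and on $\gamma$ where it appears. We take $n$ large. All $o(1)$ terms are uniform in $\mu$, in the graph and in the initial state.

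Except in Theorem~\ref{thm:general} and Lemma~\ref{lem:contract}, we assume that $p<\pu$ and that $G$ is typical in the sense below. The assumption on $p$ is used through two results of H\"aggstr\"om~\cite{Hag}, recalled in \cite[Section~2.2]{BG}.
\begin{enumerate}
\item[(U1)] $\hp<1/(d-1)$.
\item[(U2)] In the random cluster model on the $d$-regular tree of depth $h$ with its leaves wired together, the probability that the root is connected to a leaf tends to $0$ as $h\to\infty$.
\end{enumerate}

\begin{definition}[Typical graph]
A $d$-regular graph on $n$ vertices is \emph{typical} if:
\begin{enumerate}
\item[(G1)] every ball of radius $R$ induces at most one cycle;
\item[(G2)] for every $k\le\log^2n$, there are at most $(d-1)^k\log^3n$ cycles of length $k$;
\item[(G3)] all adjacency eigenvalues but the top one have modulus at most $2\sqrt{d-1}+n^{-c}$, where $c=c(d)>0$.
\end{enumerate}
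\end{definition}

The graph $G\sim\rrg$ is typical with probability $1-o(1)$; see Appendix~\ref{app:graph}.

\vskip 0.2cm
\noindent\textbf{High-Level Strategy.}
We bound separately the distance of the environment from $\pi$, and the distance of the walker from being uniform \emph{given} the environment. For a signed measure $\nu$ on states, with environment marginal $\nu_{\rm env}$, define
\[
\NU(\nu)=\TV{\nu-\nu_{\rm env}\times\pi_V},\qquad\text{where }\TV{\cdot}=\tfrac12\|\cdot\|_1 .
\]
This is a seminorm, and $\NU(\nu)\le\|\nu\|_1$. Given the whole trajectory of the environment, the walker preserves $\pi_V$. So the semigroup $P_t$ of the joint process maps $\nu_{\rm env}\times\pi_V$ to $(\nu P_t)_{\rm env}\times\pi_V$, and hence $\NU(\nu P_t)$ is non-increasing in $t$. Moreover,
\begin{equation}\label{eq:split}
\Denv(\mu t)\ \le\ \Delta(t)\ \le\ \Denv(\mu t)+\max_{\eta,x}\NU(\delta_{(\eta,x)}P_t).
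\end{equation}

An $\ell^2$ estimate shows that $\NU$ decays at rate $c/\sigma$, which already gives the order of the mixing time. To find the constant, we show that after a bounded burn-in the edges evolve independently, apart from those on a few short cycles. The walker can then be compared with the projection of the tree walk to $G$. This comparison loses a factor $\exp(w^{O(1)})$. The $\ell^2$ estimate removes that factor in additional time $w^{O(1)}\sigma$, which is negligible on the scale $\sigma\sqrt L$.

\paragraph{Contraction given the environment.}
The $\ell^2$ estimate, proved in Section~\ref{sec:contract}, uses only a lower bound on the thresholds.

\begin{restatable}{lemma}{contractLem}\label{lem:contract}
Consider any environment dynamics as above in which the thresholds are functions of the current environment and are at least $\hp$.
\begin{enumerate}[(i)]
\item If $G$ is $d$-regular with spectral gap at least $\gamma$, then every measure $\nu\ge0$ on states satisfies
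\[
\NU(\nu P_t)\le\sqrt n\,e^{-ct/\sigma}\sum_{\omega\subseteq E}\|\nu(\omega,\cdot)\|_2 .
\]
Also, from every initial state, $\PP[X_t=y]\le1/n+2e^{-ct/\sigma}$ for all $y\in V$.
\item On $\TT$, from every initial state, the walker is at a given vertex at time $t$ with probability at most $2e^{-ct/\sigma}$.
\end{enumerate}
\end{restatable}

\paragraph{Decoupling the environment.}
Call a cycle \emph{short} if its length is at most $w^2$, and let $S$ be the set of edges on short cycles. By (G1) the short cycles are vertex-disjoint, and by (G2) we have $|S|\le e^{Cw^2}$.

\begin{definition}[Decoupled chain]
The \emph{decoupled chain} $(\tilde\eta_t,\tilde X_t)$ is defined like $(\eta_t,X_t)$, except that an edge has threshold $p$ only if it lies on a \emph{short} cycle whose other edges are all open. We write $\tilde\pi$ for the stationary law of $\tilde\eta_t$.
\end{definition}

In the decoupled chain, the short cycles and the individual edges of $E\setminus S$ evolve independently of one another. The edges of $E\setminus S$ always have threshold $\hp$. The next two lemmas are proved in Appendix~\ref{app:env}.

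\begin{restatable}{lemma}{decoupleLem}\label{lem:decouple}
There is a constant $t_0$ with the following property. Run the original and decoupled chains with the same randomness from the same random state. Suppose that the initial environment has law $\pi$, or is empty, or is distributed as $\eta_{t_0/\mu}$ for some choice of $\eta_0$. Then
\[
\sup_{t\ge0}\PP[\eta_t\ne\tilde\eta_t]=o(1)
\qquad\text{and}\qquad
\sup_{t\le\sigma\log^2n}\PP[(\eta_t,X_t)\ne(\tilde\eta_t,\tilde X_t)]=o(1).
\]
In particular, $\TV{\pi-\tilde\pi}=o(1)$.
\end{restatable}

\begin{restatable}{lemma}{envLem}\label{lem:env}
For every fixed $s\ge0$,
\[
\Denv(\tfrac12\log n+s)\le Ce^{-s}+o(1)
\qquad\text{and}\qquad
\Denv(\tfrac12\log n-s)\ge1-Ce^{-2s}-o(1).
\]
\end{restatable}

\paragraph{The distance of the tree walk.}
Since $\mu$ may depend on $n$, we need estimates for $|Y_t|$ that are uniform in $\mu$. They are proved in Section~\ref{sec:tree}.

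\begin{restatable}{lemma}{treeLem}\label{lem:tree}
The limits $v$ and $\varsigma^2$ exist, and the following hold.
\begin{enumerate}[(i)]
\item Both $v$ and $\varsigma^2$ lie between $c/\sigma$ and $C/\sigma$.
\item $\sup_x\big|\PP[\,|Y_t|\le vt+x\varsigma\sqrt t\,]-\Phi(x)\big|\to0$ as $t/\sigma\to\infty$, uniformly in $\mu$.
\item $|v-\hp(d-2)/d|\le2\hp/(d\mu)$ for all $\mu$, and $\varsigma^2\to\hp$ as $\mu\to\infty$.
\end{enumerate}
\end{restatable}

\paragraph{Comparing the walker with the tree walk.}
The last ingredient, proved in Section~\ref{sec:compare}, says that the walker becomes uniform given the environment just when the tree walk reaches distance $L$.

\begin{restatable}{lemma}{compareLem}\label{lem:compare}
Let $w^9\sigma\le u\le\frac12\sigma\log^2n$.
\begin{enumerate}[(i)]
\item For every state $(\eta,x)$ and every $t\ge u+w^{18}\sigma$, we have $\NU(\delta_{(\eta,x)}P_t)\le\PP[\,|Y_u|<L\,]+o(1)$.
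\item $\Delta(u)\ge\PP[\,|Y_u|\le L-w\,]-o(1)$.
\end{enumerate}
\end{restatable}

\subsection{Proof of Theorem~\ref{thm:main}}

\mainThm*

\begin{proof}
Let $G$ be typical and fix $y\in\mathbb R$. By Lemma~\ref{lem:tree}(i), $L/v=\Theta(\sigma L)$ and $\varsigma v^{-3/2}=\Theta(\sigma)$. Also
\[
vT(y)=L+y\varsigma\sqrt{L/v},\qquad \varsigma\sqrt{T(y)}=(1+o(1))\,\varsigma\sqrt{L/v}=\Theta(\sqrt L).
\]
By Lemma~\ref{lem:tree}(ii), both $\PP[\,|Y_{T(y)}|<L\,]$ and $\PP[\,|Y_{T(y)}|\le L-w\,]$ therefore equal $\Phi(-y)+o(1)$. Note that $\Phi(-z)=\varepsilon$.

Let $t$ be the claimed upper bound, and let $u=T(z+\delta/2)$. Then $t\ge u+w^{18}\sigma$. By \eqref{eq:split} and Lemmas~\ref{lem:env} and~\ref{lem:compare}(i),
\[
\Delta(t)\le Ce^{-C_*/2}+\Phi(-z-\delta/2)+o(1),
\]
which is less than $\varepsilon$ if $C_*$ is large.

For the lower bound, Lemma~\ref{lem:compare}(ii) gives $\Delta(T(z-\delta))\ge\Phi(-z+\delta)-o(1)>\varepsilon$. By \eqref{eq:split} and Lemma~\ref{lem:env}, we also have $\Delta((\log n-C_*)/(2\mu))\ge1-Ce^{-C_*}-o(1)>\varepsilon$ if $C_*$ is large.
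\end{proof}

Corollary~\ref{cor:fast} follows, because under its hypothesis Lemma~\ref{lem:tree}(iii) gives $v=\hp(d-2)/d+o(L^{-1/2})$ and $\varsigma^2=\hp+o(1)$.

\subsection{Proof of Theorem~\ref{thm:general}}

\generalThm*

\begin{proof}
By \eqref{eq:split} and Lemma~\ref{lem:contract}(i), $\Delta(t)\le\Denv(\mu t)+\sqrt n\,e^{-ct/\sigma}$. Since $\Denv(3\tenv)\le1/8$, we get $\tmix(1/4)\le C(\tenv/\mu+\sigma\log n)$. Conversely, \eqref{eq:split} gives $\tmix(1/4)\ge\tenv/\mu$. At time $L/4$ the walker is, with probability $1-o(1)$, among the $O(\sqrt n)$ vertices within distance $L/2$ of its start. So $\tmix(1/4)\ge L/4$ as well.

It remains to show that $\tenv\ge c\log n$, for which we use the argument in the appendix of Ding and Peres~\cite{DP}. Let $m=|E|$ and $t=\tenv$. The spectral gap $\lambda$ of the rate-$1$ environment satisfies $e^{-\lambda t}\le2\Denv(t)\le1/2$, and the Dirichlet form of $\eta\mapsto|\eta|$ is at most $m/4$. Hence $\Var_\pi|\eta|\le mt/2$.

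Run the environment from $E$ and from $\emptyset$ with the same clocks and marks. By Chebyshev's inequality, each copy has size within $2\sqrt{mt}$ of $\EE_\pi|\eta|$ at time $t$ with probability at least $1-\frac18-\frac14$. So the two sizes differ by at most $4\sqrt{mt}$ with probability at least $1/4$. As $q\ge1$, the coupling is monotone, so this difference is at least the number of edges whose clocks have not rung. That number is $\mathrm{Bin}(m,e^{-t})$, which forces $t>\frac13\log m$ for large $n$.
\end{proof}

\section{Contraction given the environment: Proof of Lemma~\ref{lem:contract}}\label{sec:contract}

The idea of conditioning on the environment and using the expansion of its time average appears in~\cite{PSS18,SZ}. We need a continuous-time $\ell^2$ version.

\contractLem*

\begin{proof}
Let $\cL_sf(x)=\frac1d\sum_{y:\{x,y\}\in\eta_s}(f(x)-f(y))$, and let $\cL$ be the same operator with all edges open. These operators are self-adjoint on $\ell^2$, with spectrum in $[0,2]$. Given the trajectory of the environment, the law of the walker solves $\partial_sf_s=-\cL_sf_s$.

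For any solution in $\ell^2$, put $J=\int_0^1\langle f_s,\cL_sf_s\rangle\,ds$, so that $\|f_1\|_2^2=\|f_0\|_2^2-2J$. For $s\le1$, the Cauchy--Schwarz inequality gives $\|f_s-f_0\|_2^2\le\int_0^1\|\cL_rf_r\|_2^2\,dr\le2J$. Therefore
\[
\langle f_0,\cL_sf_0\rangle\le2\langle f_s,\cL_sf_s\rangle+4\|f_s-f_0\|_2^2\le2\langle f_s,\cL_sf_s\rangle+8J,
\]
and so $\int_0^1\langle f_0,\cL_sf_0\rangle\,ds\le10J$. Whatever $\eta_0$ is, an edge is open at time $s\le1$ with probability at least $\hp(1-e^{-\mu s})\ge\hp s/(2\sigma)$. Taking expectations, for deterministic $f_0$ and $\eta_0$,
\[
\EE\|f_1\|_2^2\le\|f_0\|_2^2-\frac{\hp}{20\sigma}\langle f_0,\cL f_0\rangle .
\]
On $G$ we have $\langle f,\cL f\rangle\ge\gamma\|f\|_2^2$ whenever $f$ sums to zero, a property that the evolution preserves. On $\TT$ the same inequality holds for all $f\in\ell^2$, with $\gamma=1-2\sqrt{d-1}/d$. In both cases, iterating with the Markov property gives
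\begin{equation}\label{eq:l2}
\EE\|f_t\|_2\le\big(\EE\|f_t\|_2^2\big)^{1/2}\le2e^{-ct/\sigma}\|f_0\|_2 .
\end{equation}
The two pointwise bounds follow by taking $f_0=\delta_x-1/n$ on $G$ and $f_0=\delta_x$ on $\TT$. For the bound on $\NU$, we may assume by the triangle inequality that $\nu$ is supported on a single environment $\omega$. Let $f_0$ be $\nu(\omega,\cdot)$ minus its average. Then $\|f_0\|_2\le\|\nu(\omega,\cdot)\|_2$ and $\NU(\nu P_t)\le\frac12\EE\|f_t\|_1\le\frac12\sqrt n\,\EE\|f_t\|_2$, so \eqref{eq:l2} finishes the proof.
\end{proof}

\section{The distance of the tree walk: Proof of Lemma~\ref{lem:tree}}\label{sec:tree}

In this section time is measured in units of $\sigma$, except in the proof of part (iii). Let $(\cF_s)$ be the filtration of the tree process, and let $D(s,t)=\dist(Y_s,Y_t)$. For a random variable, $\|\cdot\|_j$ is its $L^j$ norm. Using (U1), fix $\kappa>0$ such that $1/\kappa$ is an integer and
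\[
\hp+3\kappa<1/(d-1).
\]

View $\TT$ as the Cayley graph of the free product of $d$ copies of $\mathbb Z_2$. Let $\Xi_s$ be the environment seen from the walker, that is, the environment translated by $Y_s^{-1}$. Let $\beta$ be the product measure with density $\hp$. The generator of $\Xi$ is a sum of two self-adjoint, non-positive operators on $L^2(\beta)$. One resamples each edge at rate $\mu\sigma\ge1$, and has spectral gap at least $1$. The other translates by a generator $a$ at a fixed rate whenever $\{o,a\}$ is open. It is self-adjoint because this translation is an involution that preserves both $\beta$ and the edge $\{o,a\}$. Hence $\Xi$ is stationary and has spectral gap at least $1$. Consequently, if $F$ is $\cF_s$-measurable and $\EE[F'\mid\cF_{s+g}]$ is a function of $\Xi_{s+g}$, then
\begin{equation}\label{eq:mix}
|\Cov(F,F')|\le e^{-g}\|F\|_2\|F'\|_2 .
\end{equation}

\begin{lemma}\label{lem:range}
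The following hold uniformly in $\mu$.
\begin{enumerate}[(i)]
\item The tree walk visits more than $k$ vertices during $[s,s+1]$ with probability at most $Ce^{-ck}$. In particular, $\|D(s,t)\|_6\le C(1+t-s)$.
\item For $r\le s\le t$, we have $\|D(r,s)+D(s,t)-D(r,t)\|_4\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\mu\ge1$, the number of rings of the walker clock is Poisson with mean $1$. If $\mu<1$, the edges that are open at some time in $[0,\kappa]$ form an independent percolation of density at most $\hp+\kappa$. The walker stays in its cluster, whose size has an exponential tail. By stationarity of $\Xi$, the same bound holds in each of the $1/\kappa$ intervals of length $\kappa$ that make up $[s,s+1]$.

(ii) Suppose that $D(r,s)+D(s,t)-D(r,t)\ge2k$. Then after time $s$ the walker visits the vertex $y$ at distance $k$ from $Y_s$ on the path towards $Y_r$. This vertex is $\cF_s$-measurable. By (i), a visit before time $s+\lceil\sqrt k\rceil$ has probability at most $Ce^{-c\sqrt k}$. Let $a>0$ be a small constant. A visit during $[s+i,s+i+1]$ requires either that more than $ai$ vertices are visited in that interval, or that $\dist(Y_{s+i},y)\le ai$. By (i) and Lemma~\ref{lem:contract}(ii), this has probability at most $Ce^{-cai}+Cd^{ai}e^{-ci}$, which is exponentially small in $i$. Summing over $i\ge\sqrt k$ gives a total probability of at most $Ce^{-c\sqrt k}$.
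\end{proof}

We now apply the classical block method for mixing sequences, keeping the constants uniform in $\mu$.

\treeLem*

\begin{proof}
In our time units, (i) says that $v$ and $\varsigma^2$ lie in $[c,C]$. Put
\[
a(t)=\EE D(0,t),\qquad \sd(t)=\|D(0,t)-a(t)\|_2,\qquad m(t)=\|D(0,t)-a(t)\|_4 .
\]

\emph{The mean.} By Lemma~\ref{lem:range}(ii), $|a(s+t)-a(s)-a(t)|\le C$. So by Fekete's lemma $v$ exists and
\begin{equation}\label{eq:mean}
|a(t)-vt|\le C .
\end{equation}
Lemma~\ref{lem:range}(i) gives $v\le C$. Summing Lemma~\ref{lem:contract}(ii) over a ball of radius $c't$, for a small constant $c'$, gives $v\ge c'$.

\emph{The variance.} Let $t=kb$, where $k\ge2$ is an integer and $b\ge2$, and let $g=10\log t$. For $0\le i<k$, put $Z_i=D(i(b+g),\,i(b+g)+b)-a(b)$. Split $[0,t+kg]$ into these $k$ blocks and $k$ gaps of length $g$, and then remove $[t,t+kg]$. By Lemma~\ref{lem:range},
\begin{equation}\label{eq:blocks}
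\Big\|D(0,t)-a(t)-\sum_iZ_i\Big\|_4\le Ck\log t .
\end{equation}
By \eqref{eq:mix}, distinct $Z_i$ have covariance $O(t^{-8})$. Hence
\begin{equation}\label{eq:sd}
|\sd(kb)-\sqrt k\,\sd(b)|\le Ck\log(kb).
\end{equation}
Iterating this with $k=2$ shows that $\varsigma_b=\lim_j\sd(2^jb)/\sqrt{2^jb}$ exists and that $|\sd(b)-\varsigma_b\sqrt b|\le C\log b$. Applying \eqref{eq:sd} to $2^jb$ and letting $j\to\infty$ gives $\varsigma_{kb}=\varsigma_b$. So $\varsigma_b$ takes a common value $\varsigma$ on the integers $b\ge2$. Since $|\sd(t)-\sd(\lfloor t\rfloor)|\le C$, we obtain
\begin{equation}\label{eq:var}
|\sd(t)-\varsigma\sqrt t|\le C\log t\qquad(t\ge2).
\end{equation}
Taking $t=2$ shows that $\varsigma\le C$.

\emph{Positivity of the variance.} We show that pauses of the walker are negatively correlated with its final distance. Let $t$ be large, $g=10\log t$, $g'=10\log g$ and $K=C_1g'$, where the constant $C_1$ is chosen below. For $g\le s\le t/2$, define an event $A_s$ and a density $\psi$ with respect to $\beta$ as follows.
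\begin{itemize}
\item If $\mu\ge1$, then $A_s$ says that the walker clock does not ring in $[s,s+K]$, and $\psi=1$.
\item If $\mu<1$, then $A_s$ says that the edges at $Y_s$ are closed at time $s$ and that their clocks do not ring in $[s,s+K]$. Here $\psi$ is the normalised indicator that the edges at $o$ are closed.
\end{itemize}
In both cases $\psi\le C$ and $\PP[A_s]\ge ce^{-dK}$. Conditioning on $A_s$ reweights $\cF_s$ by $\psi(\Xi_s)$, forces $Y_{s+K}=Y_s$, and gives $\Xi_{s+K}$ the density $\psi$. Split $[0,s]$ at $s-g$ and $s-g'$, and apply \eqref{eq:mix} to the first two pieces. With \eqref{eq:mean}, this gives
\[
\EE[D(0,s)\mid A_s]\le\big(a(s-g)+Cte^{-g}\big)+\big(a(g-g')+Cge^{-g'}\big)+Cg'\le vs+Cg'.
\]
Splitting $[s+K,t]$ at $s+K+g'$ and $s+K+g$ gives, in the same way, $\EE[D(s+K,t)\mid A_s]\le v(t-s-K)+Cg'$. As $v\ge c$, we can choose $C_1$ so that $\EE[D(0,t)\mid A_s]\le a(t)-1$.

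Let $J=\lfloor t/(4g)\rfloor$ and $N=\sum_{j=1}^J\mathbf 1_{A_{2jg}}$. Then $\Cov(D(0,t),N)\le-cJe^{-dK}$. Since $K\le g$ for large $t$, \eqref{eq:mix} gives $\Var N\le2J$. By Cauchy--Schwarz,
\[
\sd(t)\ge c\sqrt J\,e^{-dK}\ge\sqrt t\,(\log t)^{-C}.
\]
Comparing this with \eqref{eq:var} at a single large $t$, chosen independently of $\mu$, yields $\varsigma\ge c$. This proves (i).

\emph{The normal limit.} Take $k=2$ in \eqref{eq:blocks}. Expanding and using \eqref{eq:mix} gives $\EE(Z_0+Z_1)^4\le2m(b)^4+6\sd(b)^4+C$. Hence $m(2b)\le2^{1/4}m(b)+C\sqrt b$, and by induction $m(b)\le C\sqrt b$.

Now take $k=\lfloor t^{1/4}\rfloor$, so that the error in \eqref{eq:blocks} is $o(\sqrt t)$. By \eqref{eq:mix}, the characteristic function of $t^{-1/2}\sum_iZ_i$ at a fixed $\theta$ is within $ke^{-g}$ of the product of the $k$ individual ones. By Taylor's theorem, that product is
\[
\Big(1-\frac{\theta^2\sd(b)^2}{2t}+O(|\theta|^3k^{-3/2})\Big)^k .
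\]
By \eqref{eq:var}, it differs from $e^{-\theta^2\varsigma^2/2}$ by a quantity that tends to $0$ uniformly in $\mu$. Since $\varsigma\in[c,C]$, part (ii) follows from L\'evy's continuity theorem along subsequences.

\emph{Fast environments.} We return to the original time scale. Let $B_t$ be the event that $Y_t\neq o$ and the edge from $Y_t$ towards $o$ is open. By stationarity of $\Xi$, the jumps of the walker have intensity $\hp$, so
\[
\frac{d}{dt}\EE|Y_t|=\hp-\frac2d\,\PP[B_t].
\]
Condition on all examinations up to time $t$ and their outcomes, and suppose $Y_t\ne o$. If the edge towards $o$ was last examined at time $s$, with outcome $i\in\{0,1\}$, then it is open with probability $\hp+(i-\hp)e^{-\mu(t-s)}$. The outcome $i=1$ means that $s$ is a jump time. So the correction to $\hp$ lies between
\[
-\hp\sum_{\text{rings }s\le t}e^{-\mu(t-s)}\qquad\text{and}\qquad\sum_{\text{jumps }s\le t}e^{-\mu(t-s)}.
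\]
Both have expected modulus at most $\hp/\mu$. Since $\PP[Y_t=o]\to0$, the bound on $v$ follows.

Finally, fix $t$ and let $\mu\to\infty$. With probability tending to $1$, every edge is resampled between any two examinations of it. So $|Y_t|$ converges in law to the distance of the simple random walk of rate $\hp$ on $\TT$. The variance converges too, since $|Y_t|$ is dominated by a Poisson variable. The limiting distance has standard deviation $\sqrt{\hp t}+O(1)$, because away from $o$ it is a $\pm1$ walk of rate $\hp$ and its number of visits to $o$ has a geometric tail. Letting $t\to\infty$ in \eqref{eq:var} now gives $\varsigma^2\to\hp$.
\end{proof}

\section{Comparing the walker with the tree walk: Proof of Lemma~\ref{lem:compare}}\label{sec:compare}

Call a vertex of $G$ \emph{good} if it is at distance more than $w^9$ from every cycle of length at most $w^8$. By (G2), all but $e^{Cw^9}$ vertices are good.

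\subsection{Leaving an arbitrary initial state}

When $\mu$ is small, the walker can travel far through an atypical initial environment, and its position becomes correlated with the edges around it. The next lemma shows that it soon slows down regardless. To handle the correlation, we split the law of the state into pieces, on each of which all but a few edges behave subcritically. This device is borrowed from the decompositions into dense or spread distributions in~\cite{GLMWZ,ALWZ}.

\begin{lemma}\label{lem:tame}
Start the decoupled chain from any state, and let $s=w^{10}\sigma$. With probability $1-o(1)$, the vertex $\tilde X_s$ is good and the walker visits at most $w^7$ vertices during $[s,s+w^2\sigma]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contract}(i), $\tilde X_s$ fails to be good with probability at most $e^{Cw^9}(1/n+2e^{-cw^{10}})=o(1)$. If $\mu\ge1$, the number of walker rings in the interval is Poisson with mean $w^2$, and we are done. So let $\mu<1$. Fix an integer $K$ with $e^{-K}\le\kappa$, and put $s_0=s-K\sigma$. The edges outside $S$ evolve independently, so
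\begin{equation}\label{eq:product}
\PP[F\subseteq\tilde\eta_{s_0}]\le(\hp+\kappa)^{|F|}\qquad\text{for all }F\subseteq E\setminus S.
\end{equation}

\emph{Partition into cells.} For each vertex $x$, start with the event $B=\{\tilde X_{s_0}=x\}$ and repeat the following step while $\PP[B]\ge n^{-2}$. Choose an inclusion-maximal $A\subseteq E\setminus S$ with
\[
\PP[A\subseteq\tilde\eta_{s_0}\mid B]\ge(\hp+2\kappa)^{|A|},
\]
noting that the empty set qualifies. Declare $B\cap\{A\subseteq\tilde\eta_{s_0}\}$ to be a \emph{cell}, and remove it from $B$. The procedure terminates because the state space is finite. The cells have total probability at least $1-1/n$. For each cell, \eqref{eq:product} gives $|A|\le C\log n$, and maximality gives
\begin{equation}\label{eq:spread}
\PP[F\subseteq\tilde\eta_{s_0}\mid\text{cell}]\le(\hp+2\kappa)^{|F|}\qquad\text{for all }F\subseteq E\setminus(S\cup A).
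\end{equation}
From now on, condition on a cell. Let $U_0$ consist of $x$ and the endpoints of the edges in $S\cup A$, so that $|U_0|\le e^{Cw^2}$. Let $U$ be the set of vertices within distance $w^3$ of $U_0$, so that $|U|\le e^{Cw^3}$.

\emph{The walker stays in $U$.} Divide $[s_0,s+w^2\sigma]$ into $J=(K+w^2)/\kappa$ \emph{slots} of length $\kappa\sigma$. An edge is \emph{active} in a slot if it is open at some time in that slot. Given $\tilde\eta_{s_0}$, the edges outside $S$ are independent, and such an edge $e$ is active in the slot beginning at $s_0+r\sigma$ with probability at most
\begin{equation}\label{eq:active}
e^{-r}\mathbf 1\{e\in\tilde\eta_{s_0}\}+(1-e^{-r})\hp+\kappa .
\end{equation}
Multiply these bounds, expand the product, and apply \eqref{eq:spread}. It follows that $k$ distinct edges outside $S\cup A$ are active in prescribed slots with probability at most $(\hp+3\kappa)^k$.

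If the walker leaves $U$, erase the loops from its trajectory between the preceding visit to $U_0$ and the exit. This gives a path from $U_0$ whose first $w^3$ edges lie outside $S\cup A$ and are active in a non-decreasing sequence of slots. The probability that there is such a path is at most
\[
|U_0|\;d(d-1)^{w^3-1}\binom{w^3+J}{J}(\hp+3\kappa)^{w^3}\le e^{Cw^2\log w-cw^3}=o(1).
\]

\emph{Clusters meeting $U$ are small.} In each slot after time $s$ we have $r\ge K$. So by \eqref{eq:active}, the active edges outside $S$ are dominated by an independent percolation of density $\hp+2\kappa$. Hence, with probability at least $1-J|U|Ce^{-cw^4}=1-o(1)$, in each such slot every cluster of these edges that meets $U$ has at most $w^4$ vertices.

Suppose that this holds, that the walker stays in $U$, and that $\tilde X_s$ is good. Then, starting at time $s$ and until it first reaches an endpoint of an edge of $S$, the walker visits at most $w^4$ vertices per slot. Since $Jw^4\le w^7<w^9$, it does not reach such an endpoint, and the lemma follows.
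\end{proof}

\subsection{Lifting the history of the walker}

Fix a good vertex $x$ and a covering map $\phi:\TT\to G$ with $\phi(o)=x$. The \emph{history} of a walker is the list of its ring times, the edges that it examines, and the outcomes. Every history on $G$ that starts at $x$ lifts to a unique history on $\TT$ that starts at $o$. For a history on $\TT$, let $W$ be the subtree formed by the visited vertices and their neighbours. We consider three conditions.
\begin{enumerate}
\item[(R1)] At most $w^7$ vertices are visited by time $w^2\sigma$.
\item[(R2)] At most $w^8$ vertices are visited in each interval $[i\sigma,(i+1)\sigma]$, for $i=0,1,2,\dots$
\item[(R3)] The map $\phi$ is injective on $W$, and $\phi(W)$ contains no vertex of a short cycle.
\end{enumerate}

\begin{lemma}\label{lem:regular}
The history of the tree walk up to time $\sigma\log^2n$ satisfies (R2) and (R3) with probability at least $1-e^{-cw^8}$.
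\end{lemma}

\begin{proof}
For (R2), use Lemma~\ref{lem:range}(i). Under (R2) we have $|W|\le\log^3n$. The law of the history is invariant under automorphisms of $\TT$ that fix $o$. So we may fix $W$ and compose $\phi$ with a uniformly random such automorphism. Each ray from $o$ is then mapped to a non-backtracking random walk from $x$, to which Lemma~\ref{lem:nb}(i) of Appendix~\ref{app:graph} applies.

Let $V_1$ be the set of vertices on cycles of length at most $w^8$, so $|V_1|\le e^{Cw^8}$. A vertex $y\in W$ with $|y|\le w^9$ is not mapped into $V_1$, since $x$ is good. Any other $y\in W$ is mapped into $V_1$ with probability at most $3|V_1|(d-1)^{-w^9}$.

Next let $y,y'\in W$ be distinct. If $\dist(y,y')\le w^8$ and $\phi(y)=\phi(y')$, then the image of the path between them contains a cycle of length at most $w^8$. So $\phi(W)$ meets $V_1$, an event already accounted for. If $\dist(y,y')>w^8$, then one of the two vertices, say $y'$, is more than $w^8/2$ steps below their last common ancestor. Condition on the image of the path from $o$ to $y$, and on the image of the first step from that ancestor towards $y'$. Then $\phi(y')=\phi(y)$ has probability at most $3(d-1)^{1-w^8/2}$. A union bound over the vertices and pairs in $W$ completes the proof.
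\end{proof}

\compareLem*

\begin{proof}
(i) We first study the decoupled chain started from a state $(\eta,x)$ in which $x$ is good. Let $\alpha(\eta,x)$ be the probability that its walker visits more than $w^7$ vertices by time $w^2\sigma$. Let $\tilde P$ be its semigroup, and put $t_1=u+w^8\sigma$. We claim that
\begin{equation}\label{eq:claim}
\NU\big(\delta_{(\eta,x)}\tilde P_{t_1+w^{17}\sigma}\big)\le\alpha(\eta,x)+\PP[\,|Y_u|<L\,]+o(1).
\end{equation}
Let $\QQ$ be the law of the lifted history of this chain, and let $\PP$ be the law of the tree process. Under either law, write $Y_t$ for the position on $\TT$. Let $\tau$ be the first time at which the history so far violates one of (R1)--(R3).

\emph{Step 1: the likelihood ratio.} Write $\beta_1=\hp$ and $\beta_0=1-\hp\ge\hp$. The edges examined up to and including time $\tau$ project injectively into $E\setminus S$. Under both laws they are independent two-state chains with the same transition rates, and only their initial distributions differ. So the density of $\QQ$ with respect to $\PP$, for the history stopped at $\tau\wedge t_1$, is a product over the examined edges. An edge $e$ first examined at time $r$, with outcome $i$, contributes the factor
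\begin{equation}\label{eq:factor}
\frac{(1-e^{-\mu r})\beta_i+e^{-\mu r}\,\mathbf 1\{\phi(e)\text{ has state }i\text{ in }\eta\}}{\beta_i}\ \le\ 1+\frac{e^{-r/\sigma}}{\hp}.
\end{equation}
Let $\Lambda$ be the density for the history stopped at $\tau\wedge w^2\sigma$. Then $\EE\Lambda=1$, and $\Lambda\le e^{Cw^7}$ by (R1). By (R2) there are at most $\log^3n$ further factors, each at most $1+e^{-w^2}/\hp$. Hence every event $B$ determined by the history up to $\tau\wedge t_1$ satisfies
\begin{equation}\label{eq:lr}
\QQ[B]\le(1+o(1))\,\EE[\Lambda\mathbf 1_B]\le e^{Cw^7}\PP[B].
\end{equation}

\emph{Step 2: discarding bad histories.} Let
\[
\mathcal A=\{\tau>t_1\}\cap\{\dist(Y_{w^8\sigma},Y_{t_1})\ge L\}.
\]
If (R1) is the only condition violated at time $\tau$, then the walker on $G$ has also visited more than $w^7$ vertices. So \eqref{eq:lr} and Lemma~\ref{lem:regular} give $\QQ[\tau\le t_1]\le\alpha(\eta,x)+e^{Cw^7-cw^8}$. Since $\Lambda$ is determined by time $w^2\sigma$, \eqref{eq:mix} and stationarity give
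\[
\EE\big[\Lambda\,\mathbf 1\{\dist(Y_{w^8\sigma},Y_{t_1})<L\}\big]\le\PP[\,|Y_u|<L\,]+e^{Cw^7-(w^8-w^2)} .
\]
Using \eqref{eq:lr} again, we conclude that
\begin{equation}\label{eq:bad}
\QQ[\mathcal A^c]\le\alpha(\eta,x)+\PP[\,|Y_u|<L\,]+o(1).
\end{equation}

\emph{Step 3: the environment given the history.} Let $\rho$ be the law of $\tilde\eta_{t_1}$. Conditioning on a history in $\mathcal A$ imposes a separate condition on each examined edge. So the examined edges remain independent of each other and of the rest, and the law of the rest is unchanged.

An edge last examined at time $r$ has state $i$ at time $t_1$ with conditional probability at most $\beta_i+e^{-\mu(t_1-r)}$. Its unconditional probability is at least $\beta_i(1-e^{-\mu t_1})$. By (R2), at most $Cw^{10}$ edges are examined after time $t_1-w^2\sigma$, and for each of them the ratio of these two bounds is at most $C$. For each of the at most $\log^3n$ other examined edges, the ratio is at most $1+Ce^{-w^2}$. Thus the conditional law of $\tilde\eta_{t_1}$ is at most $e^{Cw^{10}}\rho$.

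Let $\nu(\omega,y)$ be the probability that $\mathcal A$ occurs and $(\tilde\eta_{t_1},\tilde X_{t_1})=(\omega,y)$. On $\mathcal A$, condition (R2) gives $L-w^{16}\le|Y_{t_1}|\le\log^3n$. Hence, by \eqref{eq:lr},
\[
\nu(\omega,y)\le e^{Cw^{10}}\rho(\omega)f(y),\qquad\text{where}\quad
f(y)=\PP\big[\phi(Y_{t_1})=y,\ L-w^{16}\le|Y_{t_1}|\le\log^3n\big].
\]

\emph{Step 4: removing the loss.} Under $\PP$, given $|Y_{t_1}|=\ell$, the vertex $Y_{t_1}$ is uniform on its sphere by symmetry. So $\phi(Y_{t_1})$ is the endpoint of a non-backtracking random walk of length $\ell$. By Lemma~\ref{lem:nb}(ii), $\sqrt n\,\|f\|_2\le e^{Cw^{16}}$. As is done for static walks in~\cite{BLPS}, we finish with a short period of $\ell^2$ contraction. Lemma~\ref{lem:contract}(i) gives
\[
\NU(\nu\tilde P_{w^{17}\sigma})\le e^{Cw^{16}-cw^{17}}=o(1).
\]
The remainder $\delta_{(\eta,x)}\tilde P_{t_1}-\nu$ is a non-negative measure of mass $\QQ[\mathcal A^c]$. So \eqref{eq:bad} yields \eqref{eq:claim}.

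Now start the original chain from any state and run it for time $t_0/\mu\le t_0\sigma$. From then on, replace it by the decoupled chain. By Lemma~\ref{lem:decouple}, this changes $\NU$ by $o(1)$ at each time in the following $\sigma\log^2n$. By Lemma~\ref{lem:tame}, after a further time $w^{10}\sigma$ the walker is at a good vertex with probability $1-o(1)$, and the expected value of $\alpha$ at the current state is $o(1)$. Average \eqref{eq:claim} over this state, using the convexity of $\NU$. This proves the bound in (i) at the time
\[
t_0/\mu+w^{10}\sigma+t_1+w^{17}\sigma\le u+w^{18}\sigma .
\]
It holds at all later times because $\NU$ does not increase.

(ii) Start the walker at a good vertex $x$, with the environment drawn from $\pi$. By Lemma~\ref{lem:decouple}, up to an error $o(1)$ we may instead use the decoupled chain with the environment drawn from $\tilde\pi$. The edges outside $S$ are then stationary, so all the factors in \eqref{eq:factor} are replaced by $1$. Thus the lifted history has the law of the tree history until (R3) fails. By Lemma~\ref{lem:regular},
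\[
\PP[\dist(x,X_u)\le L-w]\ge\PP[\,|Y_u|\le L-w\,]-o(1).
\]
The ball of radius $L-w$ around $x$ has at most $Cn(d-1)^{-w}=o(n)$ vertices, and (ii) follows.
\end{proof}

\appendix

\section{Decoupling the environment: Proofs of Lemmas~\ref{lem:decouple} and~\ref{lem:env}}\label{app:env}

In this appendix the environment runs at rate $1$ unless $\mu$ is mentioned. Since $q\ge1$, the thresholds increase with the environment. So copies driven by the same clocks and marks stay ordered.

\subsection{Open paths after a bounded time}

The shattering estimate of~\cite{BG} is stated after a burn-in of $C\log n$, which is too long for locating the cutoff. We use their idea of comparing with wired neighbourhoods of bounded size, and apply it along a single path.

\begin{lemma}\label{lem:path}
There are constants $t_0$ and $\theta<1/(d-1)$ with the following property. For every $A>0$ there is a constant $C_A$ such that, from any initial environment, for all $t\ge t_0$ and every path $\Gamma$ in $G$ with $k\le A\log n$ edges,
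\[
\PP[\Gamma\subseteq\eta_t]\le C_A\theta^k .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in(\hp,1/(d-1))$ and an integer $b\ge3$ with $3q\hp^b\le\theta^b$. Let $H$ be the following tree. It has a \emph{spine} $x_0,\dots,x_b$, and each inner spine vertex carries $d-2$ side branches of depth $h$, so that all non-leaves have degree $d$. Wire together all leaves of $H$, including $x_0$ and $x_b$.

\emph{One block.} Consider the random cluster model on the wired $H$. The probability that a given side branch connects its spine vertex to a leaf is at most its value when that vertex is wired to the leaves of the branch. Removing this one wiring changes probabilities by a factor of at most $q$. The resulting probability is, by monotonicity, at most the one in (U2). So it tends to $0$ as $h\to\infty$.

If no side branch makes such a connection, then the spine is conditionally distributed as the random cluster model on a cycle of length $b$. It is then fully open with probability $q\hp^b/(1+(q-1)\hp^b)\le q\hp^b$. Fix $h$ so that the spine is fully open with probability at most $2q\hp^b$. As $H$ is now a fixed finite graph, there is $t_0$ such that, for the dynamics on the wired $H$ started with all edges open, the spine is fully open at any time $t\ge t_0$ with probability at most $\theta^b$.

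\emph{Many blocks.} A \emph{side walk} is a non-backtracking walk in $G$ that starts on $\Gamma$ and whose first edge is not in $\Gamma$. A \emph{return} is a side walk of length at most $2h$ that ends on $\Gamma$. Cut $\Gamma$ into $\lfloor k/b\rfloor$ blocks of $b$ edges and a remainder. Call a block \emph{clean} if no return starts at one of its inner vertices.

Consider the side walks of length at most $h$ from the inner vertices of the clean blocks. None of them ends on $\Gamma$. No two of them end at the same vertex, since cancelling their common final segment and joining them would produce a return. Hence the clean blocks are the spines of edge-disjoint copies of $H$ in $G$.

A cycle of $G$ can leave such a copy only through its leaves. So on each copy, $\eta_t$ is dominated by the wired dynamics with the same clocks and marks. These wired dynamics are independent. Thus $\PP[\Gamma\subseteq\eta_t]\le\theta^{bj}$, where $j$ is the number of clean blocks.

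It remains to bound the number of starting vertices of returns by a constant depending on $A$. Cover $\Gamma$ by $O(A+1)$ subpaths of length at most $R/4$. Fix two of them, $P$ and $P'$, possibly equal. Suppose that more than a large constant number of vertices of $P$ start returns that end on $P'$. Then three of these returns are vertex-disjoint, and together with $P\cup P'$ they lie in a ball of radius $R$. In $P\cup P'$, the number of edges minus the number of vertices is at least $-2$. Adding each return increases this quantity by at least $1$. So the ball contains a subgraph with more edges than vertices, contradicting (G1).
\end{proof}

We also need the decoupled dynamics to forget its initial state on the short cycles. Say that it \emph{coalesces} on a set of edges if copies started from all initial states, with the same clocks and marks, agree on that set.

\begin{lemma}\label{lem:coalesce}
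With probability at least $1-e^{-cw^3}$, the decoupled dynamics coalesces on $S$ by time $w^4$ and on $E$ by time $\log^2n$.
\end{lemma}

\begin{proof}
Consider a short cycle of length $k$ and the interval $I=[1,1+2\log k]$. A ring in $I$ can use threshold $p$ in some copy only if each of the other $k-1$ edges has not yet rung or has last mark at most $p$. The expected number of such rings is at most $2k\log k\,(p+(1-p)/e)^{k-1}$. Also, every edge of the cycle rings in $I$ with probability at least $1-1/k$. So for large $k$, the cycle coalesces by the end of $I$ with probability at least $1/2$. For bounded $k$ it does so with probability at least $c$, since all edges may ring with last mark at most $\hp$.

As $k\le w^2$, the time $w^4$ allows at least $w^3$ independent trials. A union bound over the at most $e^{Cw^2}$ short cycles gives the first claim. The second follows because an edge outside $S$ coalesces at its first ring.
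\end{proof}

\subsection{Proofs of the two lemmas}

\decoupleLem*

\begin{proof}
Take $t_0$ and $\theta$ from Lemma~\ref{lem:path}. For each of the permitted initial laws, the bound of that lemma holds at all times $t\ge0$. For $\pi$ this is by stationarity, and for the empty environment it is by monotonicity.

Call an edge \emph{exceptional} if it lies on a cycle that is not short and whose other edges are all open. An edge that is not exceptional has the same threshold under both rules. Choose $A$ so that $k_*=\lfloor A\log n\rfloor$ satisfies $((d-1)\theta)^{k_*}\le n^{-2}$. If a cycle longer than $k_*$ makes an edge exceptional, then an open path of length $k_*$ starts at an endpoint of that edge. So by (G2), at any time the expected number of exceptional edges is at most
\[
C\log^3n\sum_{w^2<k\le k_*}k(d-1)^k\theta^{k-1}+Cn((d-1)\theta)^{k_*}\le e^{-cw^2}.
\]
Hence, in any interval of length at most $\log^2n$, the probability that some edge rings while exceptional is at most $e^{-cw^2}\log^2n$.

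If $t\le\log^2n$ and there is no such ring in $[0,t]$, then the two environments agree throughout $[0,t]$. If $t>\log^2n$ and there is no such ring in $[t-\log^2n,t]$, then both follow the decoupled rule in this interval, and Lemma~\ref{lem:coalesce} applies. Therefore
\[
\sup_t\PP[\eta_t\ne\tilde\eta_t]\le e^{-cw^2}.
\]
Letting $t\to\infty$ gives $\TV{\pi-\tilde\pi}=o(1)$.

Now let the rate be $\mu$. If $\mu\le1$, we have shown that with probability $1-o(1)$ the environments agree throughout $[0,\sigma\log^2n]$, and then so do the walkers. If $\mu>1$, the walkers can separate only if the environments differ at a ring of the walker clock. That clock is independent of the environments. So the expected number of such rings up to time $\log^2n$ is at most $e^{-cw^2}\log^2n=o(1)$.
\end{proof}

\envLem*

\begin{proof}
Let $t=\frac12\log n+s$. By Lemma~\ref{lem:decouple}, it suffices to bound the distance of the decoupled environment from $\tilde\pi$ at time $t-t_0$, for an arbitrary initial state. The short cycles contribute $o(1)$ by Lemma~\ref{lem:coalesce}. The other edges are independent, and each has $\chi^2$-distance at most $e^{-2(t-t_0)}/\hp$ from its stationary law. So their joint total variation distance is at most
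\[
\min\Big\{1,\ \big((1+e^{-2(t-t_0)}/\hp)^{|E|}-1\big)^{1/2}\Big\}\le Ce^{-s}.
\]

For the lower bound, let $t=\frac12\log n-s$ and start from the empty environment. Put $m=|E\setminus S|=\Theta(n)$. By Lemma~\ref{lem:decouple}, up to an error $o(1)$ in total variation, the number of open edges outside $S$ is $\mathrm{Bin}(m,\hp(1-e^{-t}))$ at time $t$ and is $\mathrm{Bin}(m,\hp)$ under $\pi$. The means differ by at least $ce^s\sqrt n$ and the variances are $O(n)$. Chebyshev's inequality gives the claim.
\end{proof}

\section{Typical graphs and non-backtracking walks}\label{app:graph}

We check that $G\sim\rrg$ is typical with probability $1-o(1)$. Property (G1) is \cite[Lemma~2.1]{LS}, and (G3) is the theorem on extremal eigenvalues of Huang and Yau~\cite{HY}. For (G2), the expected number of cycles of length $k\le\log^2n$ in the configuration model is
\[
\frac{n(n-1)\cdots(n-k+1)}{2k}\cdot\frac{(d(d-1))^k}{(dn-1)(dn-3)\cdots(dn-2k+1)}\le(d-1)^k .
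\]
The configuration model is simple with probability bounded away from $0$. So Markov's inequality and a union bound over $k$ show that (G2) fails with probability $O(1/\log n)$.

\begin{lemma}\label{lem:nb}
Consider a non-backtracking random walk from a fixed vertex of a typical graph.
\begin{enumerate}[(i)]
\item Given any initial segment, the walk is at a prescribed vertex $j$ steps later with probability at most $3(d-1)^{-\min\{j,R\}}$.
\item For $2\le\ell\le\log^3n$, its law $b_\ell$ after $\ell$ steps satisfies $\|b_\ell\|_2\le n^{-1/2}+C\ell(d-1)^{-\ell/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By conditioning on a longer initial segment, we may assume that $j\le R$. The remaining steps then lie in a ball with at most one cycle. A non-backtracking walk in this ball avoids the edges of the cycle, or runs along the cycle in one of two directions. In each of these three cases it is determined by its endpoints and its length. Each such walk has probability at most $(d-1)^{-j}$.

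(ii) We follow Lubetzky and Peres~\cite{LP}. Let $M$ be the adjacency matrix divided by $2\sqrt{d-1}$, and let $U_\ell$ be the Chebyshev polynomials of the second kind. The matrix that counts non-backtracking walks of length $\ell$ is
\[
(d-1)^{\ell/2}\Big(U_\ell(M)-\frac{U_{\ell-2}(M)}{d-1}\Big),
\]
and $b_\ell$ is one of its rows divided by $d(d-1)^{\ell-1}$. The projection of $b_\ell$ onto the constants has norm $n^{-1/2}$. By (G3), the other eigenvalues $\lambda$ of $M$ satisfy $|\lambda|\le1+n^{-c}$. For these, $|U_\ell(\lambda)|\le(\ell+1)\exp(C\ell n^{-c/2})\le2(\ell+1)$, and likewise for $U_{\ell-2}$. The bound follows.
\end{proof}

\end{document}
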